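\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}^{\min}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Chow rings of moduli of Weierstrass fibrations]{The integral Chow rings of moduli of Weierstrass fibrations by torus localization}
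\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the presentation, due to Canning, Di Lorenzo and Inchiostro, of the integral Chow ring of the stack $\cW_N$ of minimal Weierstrass fibrations over the projective line. One fibration with three commuting involutions shows that the $2$-torsion coming from $\PGL_2$ does not enter the relations. A single fixed point formula then gives all the relations in closed form, for both parities of $N$. The presentation was originally stated in every characteristic $p\neq 2,3$. We prove it for $p=0$ and $p>6N$, show that it can fail for $5\leq p\leq 6N$, and supply the missing relations in that range.
\end{abstract}

\maketitle

\section{Introduction}

Totaro \cite{To} and Edidin--Graham \cite{EG1} defined Chow rings with integral coefficients for quotient stacks. For an open subset of a representation of $\GL_2$, the relations in such a ring can be computed on a maximal torus. For $\PGL_2$ the torus misses a $2$-torsion class, and recovering the lost information is usually the hardest part of the computation (see \cite{FV,DL,ST,CF2}).

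Both groups occur in the moduli theory of elliptic surfaces. A \emph{minimal Weierstrass fibration} $f:X\to\bP^1$ is obtained from a relatively minimal smooth elliptic surface with a section by contracting the fiber components that miss the section. Its fundamental invariant is the degree $N$ of $(R^1f_*\cO_X)^\vee$. For $N\geq1$, let $\cW_N$ be the moduli stack of these fibrations \cite{PS}. Canning and Kong \cite{CK} found its rational Chow ring for $N\geq 2$, and Canning, Di Lorenzo and Inchiostro \cite{CDI} gave a presentation of the integral one. We reprove the latter by showing that, for this stack, the torus loses nothing.

To write the relations, we regard $\bZ[c_1,c_2]$ for $N$ odd, and $\bZ[\tau_1,c_2]$ for $N$ even, as a subring of $\bZ[a,t]$ by setting
\begin{equation}\label{eq:sub}
\begin{aligned}
c_1&=2a+Nt, & c_2&=\bigl(a+\tfrac{N-1}{2}t\bigr)\bigl(a+\tfrac{N+1}{2}t\bigr) &&\text{for $N$ odd},\\
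\tau_1&=a+\tfrac N2t, & c_2&=-t^2 &&\text{for $N$ even}.
\end{aligned}
\end{equation}
This subring is fixed by the involution $\ov f(a,t)=f(a+Nt,-t)$. With $w=(\frac n2-j)t$, put
\[
\eta_m(n,j)=
\begin{cases}
(w-\frac n2c_1)^m & \text{for $N$ odd},\\
w^m & \text{for $N$ and $n$ even},\\
(2w)^{\epsilon}(w^2-\frac14t^2)^{l} & \text{for $N$ even, $n$ odd, $m=2l+\epsilon$, $\epsilon\in\{0,1\}$}.
\end{cases}
\]
Finally, let $F_i=\prod_{j=0}^{4i-1}(4a+jt)\prod_{j=0}^{6i-1}(6a+jt)$ and
\begin{align}
\delta&=\frac{\prod_{j=0}^{4N}(4a+jt)\prod_{j=0}^{6N}(6a+jt)}{\prod_{j=0}^{2N}(2a+jt)},\label{eq:delta}\\
r_{k,m}&=\sum_{i=0}^k\frac{(-1)^i\,\eta_m(k,i)}{i!\,(k-i)!\,t^k}\,F_i\,\ov F_{k-i}
\qquad(1\leq k\leq N,\ 0\leq m\leq k).\label{eq:r}
\end{align}
The proof will show that these expressions lie in the subring \eqref{eq:sub}.

\begin{theorem}\label{thm:main}
Let $N\geq1$, and let the ground field have characteristic $0$ or $p>6N$.
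\begin{enumerate}
\item If $N$ is odd, then $\ch^*(\cW_N)\simeq\bZ[c_1,c_2]/J_N$, where $c_1,c_2$ are the Chern classes of a rank two bundle $\cE_N$.
\item If $N$ is even, then $\ch^*(\cW_N)\simeq\bZ[\tau_1,c_2,c_3]/(2c_3,J_N)$, where $\tau_1$ is the first Chern class of a line bundle $\cL_N$ and $c_2,c_3$ are Chern classes of a rank three bundle $\cE_N$.
\end{enumerate}
Here $J_N$ is the ideal generated by $\binom{N+2}{2}$ elements: the class $\delta$, of degree $8N+1$, and the classes $r_{k,m}$, of degree $9k+m$.
\end{theorem}

This is \cite[Theorem 1.1]{CDI}, with the same bundles and, up to sign, the same relations (Remark \ref{rmk:compare}). There it is stated for all $p\neq2,3$. In that generality it is false, because the points at which a Weierstrass equation fails to be minimal can be inseparable. Our method gives the correct statement in all the remaining characteristics.

\begin{theorem}\label{thm:p}
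Let the ground field have characteristic $p\geq5$.
\begin{enumerate}
\item The presentations in Theorem \ref{thm:main} hold once the finitely many classes \eqref{eq:rq} are added to $J_N$. There are no such classes if $N=1$ or $p>6N$, and they are always redundant after inverting $p$.
\item If $p\in\{5,7\}$ and $N\geq2$, or if $p$ divides $N$, these classes do not all lie in $J_N$.
\end{enumerate}
\end{theorem}

For rational elliptic surfaces and elliptic K3 surfaces, the formulas can be evaluated by hand. We do so in Theorem \ref{thm:N12}, which confirms the first part of \cite[Theorem 1.2]{CDI} and corrects the second.

We keep the geometric setup of \cite{CDI}: the quotient presentation, which builds on \cite{Mi1,AV,PS}, and the varieties covering the excised locus, which follow the pattern of \cite{Vi,EF}. Localization is used in \cite{CDI} for the class $\delta$. Sums of the shape \eqref{eq:r} were obtained by Cavalieri and Fulghesu \cite{CF1} for rational curves of odd degree in $\bP^r$, where the group is $\GL_2$. Treating a $\PGL_2$-equivariant class separately modulo $c_3$ and modulo $2$ is an idea of Fulghesu and Viviani \cite{FV}, and it is classical that mod $2$ characteristic classes of orthogonal groups are detected on diagonal $2$-subgroups (see \cite{To} for Chow rings).

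The new step is Lemma \ref{lem:even}: such a subgroup fixes a minimal Weierstrass equation, so \emph{every} relation vanishes modulo $2$. With it we can do without four ingredients of \cite{CDI}: the $\GL_3$-counterparts of \cite{DL}, the Chern classes of $\PGL_2$-representations from \cite{FV}, the bundles of principal parts, and the pushforward formula for $[\bP^k/\PGL_2]$ with $k$ odd. No result of \cite{CDI} is used in our proofs.

\subsection*{Structure of the paper}
Section \ref{sec:moduli} presents $\cW_N$ as a quotient, and Section \ref{sec:equiv} reduces the computation of relations to a sum over fixed points. Sections \ref{sec:D1} and \ref{sec:D2} apply this to the two parts of the excised locus and complete the proof of Theorem \ref{thm:main}. Theorem \ref{thm:p} is proved in Section \ref{sec:p}, and Section \ref{sec:N12} treats $N=1,2$.

\section{The stack of minimal Weierstrass fibrations}\label{sec:moduli}

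In this section we write $\cW_N$ as a quotient and record the weights of a maximal torus. Throughout the paper the ground field $\Bbbk$ has characteristic $p\neq2,3$, possibly $p=0$, and $\bP W$ is the space of lines in $W$.

\subsection{The quotient presentation}
An object of $\cW_N$ over a scheme $S$ is a smooth proper family $\pi:P\to S$ of curves of genus zero, together with a flat, proper, finitely presented $f:X\to P$ with a section, whose geometric fibers over $S$ are minimal Weierstrass fibrations with invariant $N$. We use two classical facts.
\begin{itemize}
\item Over a scheme on which $6$ is invertible, families $f$ of geometrically integral curves of arithmetic genus one with a section in the smooth locus are equivalent to triples $(L,A,B)$, where $L$ is a line bundle and $A,B$ are sections of $L^4,L^6$. Here $L=(R^1f_*\cO)^\vee$, and $A,B$ are the coefficients of the Weierstrass equation (\cite[\S\S1--2]{De}, \cite[II.5]{Mi2}).
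\item A triple on $\bP^1$ over an algebraically closed field defines a minimal Weierstrass fibration if and only if $4A^3+27B^2\neq0$ and there is no point at which $\operatorname{ord}A\geq4$ and $\operatorname{ord}B\geq6$ (\cite[Corollary 2.5]{Mi1}).
\end{itemize}
So $\cW_N$ is the stack of quadruples $(P,L,A,B)$, with $L$ of relative degree $N$, that satisfy these two conditions on geometric fibers.

Consider first the pairs $(P,L)$, and write $\omega=\omega_{P/S}$. If $N$ is odd, $L\otimes\omega^{(N-1)/2}$ has relative degree one. It is therefore the bundle $\cO(1)$ on $P=\Proj\Sym\cE_N$, where
\[\cE_N=\pi_*\bigl(L\otimes\omega^{(N-1)/2}\bigr).\]
Thus a pair is the same as a rank two bundle on $S$. If $N$ is even, we put
\[\cL_N=\pi_*\bigl(L\otimes\omega^{N/2}\bigr),\qquad \cE_N=\pi_*\bigl(\omega^{-1}\bigr).\]
Now $L\otimes\omega^{N/2}$ has relative degree zero and equals $\pi^*\cL_N$, so a pair is the same as a family $P$ and a line bundle on $S$. Hence the stack of pairs is $\cB G$, where $G$ and the $G$-linearized bundle $L$ on $\bP^1$ are
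\begin{align*}
G&=\GL_2, & L&=\cO(1)\otimes\omega^{-(N-1)/2} &&\text{for $N$ odd},\\
G&=\PGL_2\times\bG_m, & L&=\chi\otimes\omega^{-N/2} &&\text{for $N$ even}.
\end{align*}
Here $\GL_2=\GL(U)$ with $U=\oH^0(\bP^1,\cO(1))$, and $\chi$ is the standard character of $\bG_m$.

Let $V=\oH^0(\bP^1,L^4)\oplus\oH^0(\bP^1,L^6)$. Let $\Delta^1\subset V$ be the locus where $4A^3+27B^2=0$, let $\Delta^2\subset V$ be the locus where $\operatorname{ord}A\geq4$ and $\operatorname{ord}B\geq6$ at some geometric point, and let $\Delta=\Delta^1\cup\Delta^2$. Since $\pi_*L^4$ and $\pi_*L^6$ commute with base change, we get
\[\cW_N\simeq[(V\smallsetminus\Delta)/G].\]
By homotopy invariance and excision \cite{EG1},
\begin{equation}\label{eq:excision}
\ch^*(\cW_N)=R/I,\qquad R=\ch^*_G(V)=\ch^*(\cB G),
\end{equation}
where $I$ is the sum of the images of $\ch^G_*(\Delta^1)$ and $\ch^G_*(\Delta^2)$. For $N$ odd, $R=\bZ[c_1,c_2]$. For $N$ even, $R=\bZ[\tau_1,c_2,c_3]/(2c_3)$ by \cite{Pa}; see \cite{MV} for arbitrary fields of characteristic $\neq2$. In both cases $c_i=c_i(\cE_N)$, and $\tau_1=c_1(\cL_N)$.

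\subsection{Torus weights}
Let $x,y$ be a basis of $U$, let $z=y/x$, and let $T\subset G$ be the diagonal maximal torus. Let $s$ be a section of $L$ that vanishes only at $z=\infty$. Denote by $a$ and $t$ the $T$-weights of $s$ and $z$. Then
\begin{equation}\label{eq:weights}
\oH^0(\bP^1,L^d)\text{ has the basis }z^js^d\ (0\leq j\leq dN),\text{ with weights }da+jt.
\end{equation}
For $N$ odd, $x$ and $y$ have weights $a+\frac{N-1}2t$ and $a+\frac{N+1}2t$. For $N$ even, $\chi$ has weight $a+\frac N2t$, and $\oH^0(\omega^{-1})$ has weights $-t,0,t$. So $\ch^*(\cB T)=\bZ[a,t]$, and the restriction $R\to\bZ[a,t]$ is given by \eqref{eq:sub} and $c_3\mapsto0$.

Put $R^0=R$ for $N$ odd and $R^0=\bZ[\tau_1,c_2]\subset R$ for $N$ even. Restriction to $T$ is injective on $R^0$, and we identify $R^0$ with its image.

\section{Equivariant intersection theory}\label{sec:equiv}

In this section we show that a relation is determined by its restriction to $T$, and we deduce a formula for it. We then recall two facts that will tell us which relations generate $I$.

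\subsection{Reduction to the torus}

\begin{lemma}\label{lem:even}
If $N$ is even, then $I\subset2R$. In particular, $I\subset R^0$ for every $N$.
\end{lemma}

\begin{proof}
Let $\Gamma\simeq\mu_2^3$ be the subgroup of $\PGL_2\times\bG_m$ generated by $z\mapsto-z$, $z\mapsto1/z$ and $-1\in\bG_m$. The first two involutions act on the basis
\[v_1=z\,\partial_z,\qquad v_2=(z^2-1)\,\partial_z,\qquad v_3=(z^2+1)\,\partial_z\]
of $\oH^0(\omega^{-1})$ with signs $(+,-)$, $(-,+)$ and $(-,-)$ respectively. The third acts trivially on $V$. As $2N$ and $3N$ are even, $\Gamma$ fixes the point
\[(A,B)=(v_1^{2N},v_2^{3N})\in V.\]
The zeros $0,\infty$ of $A$ are different from the zeros $\pm1$ of $B$, so this point is not in $\Delta$. Hence $\cB\Gamma\to\cB G$ factors through $\cW_N$, and $I$ maps to zero under
\[R/2R=\bF_2[\tau_1,c_2,c_3]\longrightarrow\ch^*(\cB\Gamma)/2=\bF_2[\sigma,\alpha,\beta],\]
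where $\sigma,\alpha,\beta$ are the classes of the characters by which $\Gamma$ acts on $\chi,v_1,v_2$.

This map is injective. Indeed, $\tau_1$ maps to $\sigma$, and the Chern roots $\alpha,\beta$ of $\oH^0(\omega^{-1})$ satisfy $X^3+c_2X+c_3=0$. So the target, which has transcendence degree three, is integral over the image, and the images of $\tau_1,c_2,c_3$ are algebraically independent. Thus $I\subset 2R$, and $2R\subset R^0$ because $2c_3=0$.
\end{proof}

For a representation $M$ of $T$, let $e(M)\in\bZ[a,t]$ be the product of its weights.

\begin{proposition}\label{prop:loc}
Let $Z$ be a smooth $G$-variety whose $T$-fixed locus is a finite set of rational points, and let $\rho:Z\to V$ be a proper equivariant map with image in $\Delta$. For every $\xi\in\ch^*_G(Z)$, the class $\rho_*\xi$ lies in $R^0$ and
\[\rho_*\xi=\sum_{u\in Z^T}\xi|_u\,\frac{e(V)}{e(T_uZ)}.\]
\end{proposition}

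\begin{proof}
We have $\rho_*\xi\in I\subset R^0$, so we may compute $T$-equivariantly, and then over the fraction field of $\bZ[a,t]$. There the localization theorem \cite[Theorem 2]{EG2} gives $\xi=\sum_u\xi|_u\,[u]/e(T_uZ)$. Each $u$ maps to the origin, which is the only fixed point of $V$ and has class $e(V)$.
\end{proof}

\subsection{Envelopes}
We use the usual criterion for surjectivity of a pushforward in the following form.

\begin{lemma}\label{lem:env}
Let $\rho:Z\to Y$ be a proper map of $G$-schemes. If, for every field $K\supset\Bbbk$, every $K$-point of $[Y/G]$ lifts to $[Z/G]$, then $\rho_*:\ch_*^G(Z)\to\ch_*^G(Y)$ is surjective.
\end{lemma}

\begin{proof}
In each degree, $\rho_*$ is the pushforward along $(Z\times O)/G\to(Y\times O)/G$, for a suitable open subset $O$ of a representation. This map is a base change of $[Z/G]\to[Y/G]$. So the generic point of any subvariety of the target lifts, and the closure of the lift maps birationally onto that subvariety.
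\end{proof}

\subsection{Projective spaces of binary forms}
For Theorem \ref{thm:main} we need the next lemma only for $W=\Sym^nU$. For that $W$, the last case of the proof recovers \cite[Proposition 3.7]{ST}.

\begin{lemma}\label{lem:gen}
Let $W\subset\Sym^nU$ be a $\GL_2$-subrepresentation of dimension $k+1$. The $R$-module $\ch^*_G(\bP W)$ has generators $\eta_0,\dots,\eta_k$ such that $\eta_m$ restricts to $\eta_m(n,j)$ at each fixed point $[x^{n-j}y^j]\in\bP W$.
\end{lemma}

\begin{proof}
If $N$ is odd, $W$ is a representation of $G$. If $N$ and $n$ are even, so is $W\otimes(\det U)^{-n/2}$. In these cases the projective bundle formula lets us take $\eta_m=c_1(\cO(1))^m$. At a fixed point, $c_1(\cO(1))$ is minus the weight of the monomial, that is, $w-\frac n2c_1$ or $w$ respectively, where $w=(\frac n2-j)t$.

Let $N$ be even and $n$ odd. The factor $\bG_m$ acts trivially on $\bP W$ and only adjoins the variable $\tau_1$, so we ignore it. The center of $\GL_2$ acts with weight one on $W'=W\otimes(\det U)^{(1-n)/2}$. Therefore $[\bP W/\PGL_2]=[(W'\smallsetminus0)/\GL_2]$, and this stack has Chow ring $\bZ[\gamma_1,\gamma_2]/(c_{k+1}(W'))$, where $\gamma_i=c_i(U)$. In it we have $c_2=-t^2=4\gamma_2-\gamma_1^2$.

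The weight of $x^{n-j}y^j$ in $W'$ is $\frac12\gamma_1-w$. Exchanging $x$ and $y$ pairs off the monomials of $W'$, and each pair contributes to $c_{k+1}(W')$ the factor
\[\tfrac14\gamma_1^2-w^2=\gamma_2+\tfrac{(n-2j)^2-1}{4}\,c_2.\]
So $\gamma_2$ satisfies a monic equation of degree $(k+1)/2$ over $\bZ[c_2]$. Since $\gamma_1^2=4\gamma_2-c_2$, the classes $\eta_{2l+\epsilon}=\gamma_1^\epsilon\gamma_2^l$ with $\epsilon\in\{0,1\}$ and $2l+\epsilon\leq k$ generate. A fixed point corresponds to a punctured line in $W'$, on which the weight of the line restricts to zero. There we get $\gamma_1=2w$, and hence $\gamma_2=w^2-\frac14t^2$.
\end{proof}

\section{The relation coming from $\Delta^1$}\label{sec:D1}

In this section we excise the equations whose discriminant vanishes identically.

\begin{proposition}\label{prop:D1}
The image of $\ch^G_*(\Delta^1)$ in $R$ is the ideal generated by $\delta$.
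\end{proposition}

\begin{proof}
Consider the equivariant map $\phi:\oH^0(\bP^1,L^2)\to\Delta^1$, $Q\mapsto(-3Q^2,2Q^3)$. It is finite, because it is weighted homogeneous and only the origin maps to the origin. Let $(P,L,A,B)$ be a $K$-point of $[\Delta^1/G]$. If $A=0$, then $B=0$ and $Q=0$ is a lift. Otherwise the rational section $Q=-3B/(2A)$ satisfies $Q^2=-A/3$, so it is regular, and it is a lift. By Lemma \ref{lem:env} and homotopy invariance, the image is generated by $\phi_*1$. By Proposition \ref{prop:loc} and \eqref{eq:weights}, $\phi_*1=e(V)/e(\oH^0(\bP^1,L^2))=\delta$.
\end{proof}

\section{The relations coming from $\Delta^2$}\label{sec:D2}

In this section we excise the non-minimal equations and prove Theorem \ref{thm:main}.

\subsection{Equations that are non-minimal along a divisor}
Regard $\bP^k=\bP(\Sym^kU)$ as the Hilbert scheme of effective divisors of degree $k$ on $\bP^1$. For $1\leq k\leq N$, let
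\[Z_k=\{(D,A,B)\in\bP^k\times V:\ A\text{ vanishes on }4D\text{ and }B\text{ vanishes on }6D\}.\]
This is a $G$-invariant vector subbundle of $\bP^k\times V$. The projection $\rho_k:Z_k\to V$ is proper, and its image lies in $\Delta^2$.

\begin{proposition}\label{prop:Zk}
The image of $\rho_{k*}$ is the ideal generated by $r_{k,0},\dots,r_{k,k}$.
\end{proposition}

\begin{proof}
By homotopy invariance and Lemma \ref{lem:gen}, the image is generated by the classes $\rho_{k*}\eta_m$ for $0\leq m\leq k$. The fixed points of $Z_k$ are the zero vectors over the divisors $D_i=[x^{k-i}y^i]$, for $0\leq i\leq k$. The tangent weights of $\bP^k$ at $D_i$ are $(j-i)t$ for $j\neq i$, and their product is $(-1)^i\,i!\,(k-i)!\,t^k$. The fiber of $Z_k$ over $D_i$ is spanned by the $z^js^d$ with $d\in\{4,6\}$ and $di\leq j\leq dN-d(k-i)$. The remaining weights of $V$ have product $F_i\ov F_{k-i}$. So Proposition \ref{prop:loc} gives $\rho_{k*}\eta_m=r_{k,m}$.
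\end{proof}

\begin{lemma}\label{lem:lift}
If $p=0$ or $p>6N$, every $K$-point of $[\Delta^2/G]$ lifts to some $[Z_k/G]$.
\end{lemma}

\begin{proof}
Given such a point $(P,L,A,B)$, we need an effective divisor $D$ on the $K$-curve $P$, with $1\leq\deg D\leq N$, such that $A$ vanishes on $4D$ and $B$ on $6D$. If $A=B=0$, take the divisor of any nonzero section of $L$.

Otherwise, let $D$ be the closed point of $P$ below a point of $P_{\ov K}$ at which $\operatorname{ord}A\geq4$ and $\operatorname{ord}B\geq6$. It is a zero of a nonzero section of $L^4$ or $L^6$, so $\deg D\leq6N$, and $D$ is separable over $K$. Orders of vanishing at $D$ are then unchanged by passing to $\ov K$. Hence $A$ vanishes on $4D$ and $B$ on $6D$, which forces $\deg D\leq N$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:env} and \ref{lem:lift}, the image of $\ch^G_*(\Delta^2)$ in $R$ is the sum of the images of $\rho_{1*},\dots,\rho_{N*}$. Propositions \ref{prop:D1} and \ref{prop:Zk} then give $I=J_N$ in \eqref{eq:excision}. The number of generators is $1+\sum_{k=1}^N(k+1)=\binom{N+2}2$, and their degrees can be read from \eqref{eq:delta} and \eqref{eq:r}.
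\end{proof}

\begin{remark}\label{rmk:compare}
The relations of \cite{CDI} are $[\Delta^1]=\phi_*1$ and classes $f_{k,m}$ (for $N$ odd) or $g_{k,m}$ (for $N$ even). The latter are defined there as the pushforwards $\rho_{k*}\eta_m$ and are expanded as multiple sums of Chern and Segre classes. So \eqref{eq:delta} and \eqref{eq:r} are closed formulas for the same classes. The formulas of \cite{CDI} are written in terms of the duals of $U$ and $\chi$, which multiplies a relation of degree $n$ by $(-1)^n$.
\end{remark}

\section{The relations coming from inseparable points}\label{sec:p}

In this section $p\geq5$, and we prove Theorem \ref{thm:p}. The bound on $p$ was used only in Lemma \ref{lem:lift}, which is false without it. For example, take $p=7$, $N=2$, $K=\Bbbk(\lambda)$, and let $A$ and $B$ be general multiples of $y^7-\lambda x^7$. The only non-minimal point is $z=\lambda^{1/7}$, which is not defined over $K$. This possibility is overlooked in the proof of \cite[Lemma 5.2]{CDI}.

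\subsection{The additional relations}
Let $q>1$ be a power of $p$. For $d\in\{4,6\}$, let $d_q=q\lceil d/q\rceil$, and note that $d_q>d$. For $k\geq1$, call $(k,q)$ \emph{admissible} if $kd_q\leq dN$ for at least one $d\in\{4,6\}$. This implies $k<N$ and $q\leq6N$. So there are finitely many admissible pairs, and none if $N=1$ or $p>6N$. For $(k,q)$ admissible and $0\leq m\leq k$, put
\begin{equation}\label{eq:rq}
r^{(q)}_{k,m}=\sum_{i=0}^k\frac{(-1)^i\,\eta_m(kq,iq)}{i!\,(k-i)!\,(qt)^k}\prod_{d\in\{4,6\}}\prod_j(da+jt),
\end{equation}
where $j$ runs over the integers $0\leq j\leq dN$ such that $j<id_q$ or $j>dN-(k-i)d_q$.

\begin{proof}[Proof of Theorem \ref{thm:p}(1)]
Let $W\subset\Sym^{kq}U$ be the subrepresentation of forms in $x^q$ and $y^q$. The geometric points of $\bP W$ are the divisors $qD'$ with $\deg D'=k$. Let $Z_{k,q}\subset\bP W\times V$ be the vector subbundle of triples $(D,A,B)$ such that $A$ vanishes on $\lceil4/q\rceil D$ and $B$ on $\lceil6/q\rceil D$. It maps properly to $\Delta^2$. The proof of Proposition \ref{prop:Zk} applies, with fixed points $[x^{q(k-i)}y^{qi}]$ and tangent weights $(j-i)qt$. It shows that the image of $\ch^*_G(Z_{k,q})$ in $R$ is generated by the classes \eqref{eq:rq}.

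Now return to the proof of Lemma \ref{lem:lift}, with $(A,B)\neq0$. If the closed point $D$ is separable, that proof gives a lift to some $[Z_k/G]$. Otherwise $D_{\ov K}=qD'$, where $q>1$ is the inseparable degree and $D'$ is reduced, say of degree $k$. Orders of vanishing at $D$ are multiplied by $q$ on passing to $\ov K$. So $A$ vanishes on $\lceil4/q\rceil D$ and $B$ on $\lceil6/q\rceil D$. Hence $(k,q)$ is admissible and the point lifts to $[Z_{k,q}/G]$. By Lemma \ref{lem:env}, the ideal $I$ is generated by $J_N$ and the classes \eqref{eq:rq}.

Finally, the equivariant map $\bP^k\to\bP W$, $D'\mapsto qD'$, is finite and flat of degree $q^k$, and it pulls $Z_{k,q}$ back to a subbundle of $Z_k$. So $q^kr^{(q)}_{k,m}$ lies in the image of $\rho_{k*}$, which is contained in $J_N$.
\end{proof}

\subsection{The additional relations are needed}
Write $F=F_1$ and $\partial f=(\ov f-f)/t$. Then $r_{1,0}=\partial F$ and $r_{1,1}=\partial(\theta F)$, where $\theta=\eta_1(1,1)$ equals $-(a+\frac{N+1}2t)$ for $N$ odd and $-t$ for $N$ even. The operator $\partial$ is $R^0$-linear, $\{1,\theta\}$ is a basis of $\bZ[a,t]$ over $R^0$, and for $N$ even $c_3I=0$ by Lemma \ref{lem:even}. Therefore, for any ground field as in Section \ref{sec:moduli},
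\begin{equation}\label{eq:J1}
(r_{1,0},r_{1,1})=\{\partial(\xi F):\ \xi\in\bZ[a,t]\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:p}(2)]
The hypotheses give $N\geq2$ and $d_p\leq dN$ for both values of $d$. So $(1,p)$ is admissible and
\[r:=r^{(p)}_{1,0}=\frac1p\,\partial(FH),\qquad H=\prod_{d\in\{4,6\}}\ \prod_{d\leq j<d_p}(da+jt).\]
The degree of $r$ is $14$ if $p=5$ and $2p-1$ otherwise. It is less than $8N+1$ and less than $9p$.

Suppose that $r\in J_N$. By degree, $r$ is then a combination of classes $r_{k,m}$ with $k<p$. The addition map $\bP^1\times\bP^{k-1}\to\bP^k$ is finite and flat of degree $k$, and the pullback of $Z_k$ along it maps to $V$ through $Z_1$. Hence $k\,r_{k,m}\in(r_{1,0},r_{1,1})$. By \eqref{eq:J1}, we get $nr=\partial(\xi F)$ with $n=(p-1)!$ and $\xi\in\bZ[a,t]$. This says that $F\cdot(nH-p\xi)$ is fixed by the involution, so it is divisible by $\ov F$.

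The linear factors of $F$ vanish at values of $-a/t$ in $[0,1)$, and those of $\ov F$ at values in $(N-1,N]$. So $F$ and $\ov F$ are coprime over $\bQ$, and $\ov F$ divides $nH-p\xi$ in $\bQ[a,t]$. The coefficient of $a^{10}$ in $\ov F$ is $4^46^6$, so the quotient has coefficients in $\bZ[\frac16]$. It follows that $\ov F$ divides $H$ in $\bF_p[a,t]$.

If $p\in\{5,7\}$, this is impossible, because $H$ is nonzero modulo $p$ and has degree at most $5$. If $p\geq11$ divides $N$, it is again impossible: modulo $p$, the variable $a$ divides $\ov F$, whereas each factor $da+jt$ of $H$ has $0<j<p$.
\end{proof}

\begin{remark}
The classes \eqref{eq:rq} have degree at least $11$. So for $p\in\{5,7\}$ and $N\geq2$, the ideal $I$ needs a generator of degree between $11$ and $14$. Even the list of degrees in Theorem \ref{thm:main} therefore fails in these cases.
\end{remark}

\section{Rational elliptic surfaces and elliptic K3 surfaces}\label{sec:N12}

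In this section we evaluate the relations for $N=1$ and $N=2$. We keep the notation $F$ and $\partial$ of \eqref{eq:J1}.

\begin{theorem}\label{thm:N12}
\begin{enumerate}
\item If $p\neq2,3$, then
\[\ch^*(\cW_1)\simeq\bZ[c_1,c_2]/(6c_1c_2r_6,\ c_1^3r_6,\ c_1^2c_2r_6),\]
where $r_6=576(3c_1^2+4c_2)(5c_1^2+16c_2)(2c_1^2+c_2)$.
\item If $p=0$ or $p>12$, then
\[\ch^*(\cW_2)\simeq\bZ[\tau_1,c_2,c_3]/(2c_3,\ r_9,\ r_{10}),\]
where
\begin{align*}
r_9={}&1152\,(691c_2^4\tau_1-38005c_2^3\tau_1^3+309568c_2^2\tau_1^5\\
&\qquad-497520c_2\tau_1^7+124416\tau_1^9),\\
r_{10}={}&1152\,(30c_2^5-6811c_2^4\tau_1^2+133495c_2^3\tau_1^4-481528c_2^2\tau_1^6\\
&\qquad+327600c_2\tau_1^8-20736\tau_1^{10}).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorems \ref{thm:main} and \ref{thm:p}, $I=J_1$. The Chern roots of $\cE_1$ are $a$ and $\ov a=a+t$, and pairing conjugate factors gives $F=a^2c_1^2r_6$. Hence $r_{1,0}=\partial F=c_1^3r_6$ and $r_{1,1}=-\partial(\ov aF)=-c_1^2c_2r_6$. Moreover, $\delta=24\ov a^2F/(4c_1c_2)=6c_1c_2r_6$.

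(2) Here $a=\tau_1-t$, and the involution fixes $\tau_1$ and changes the sign of $t$. Expanding $F=\prod_{j=1}^4(4\tau_1-jt)\prod_{j=1}^6(6\tau_1-jt)$ gives $r_{1,0}=(\ov F-F)/t=r_9$ and $r_{1,1}=\ov F+F=-r_{10}$.

Put $g=(\tau_1-t)(2\tau_1-t)$ and $F'=F_2/F$. Then $\ov g-g=6\tau_1t$, and \eqref{eq:delta} and \eqref{eq:r} become
\begin{align*}
\delta&=\frac{3\tau_1F\ov F}{g\ov g}=\partial\Bigl(\frac{\ov F}{2\ov g}\,F\Bigr), &
r_{2,0}&=\partial\Bigl(\frac{\ov F-F'}{2t}\,F\Bigr),\\
r_{2,1}&=\partial\Bigl(\frac{F'}2\,F\Bigr), &
r_{2,2}&=-\partial\Bigl(\frac{tF'}2\,F\Bigr).
\end{align*}
The four fractions that multiply $F$ lie in $\bZ[a,t]$, because $2g$ divides $F$, $2$ divides $F'$, and $F'\equiv\ov F$ modulo $t$. By \eqref{eq:J1}, these four relations lie in $(r_9,r_{10})$.
\end{proof}

\begin{remark}
The polynomials $r_6,r_9,r_{10}$ agree with those of \cite[Theorem 1.2]{CDI}. That theorem lists two more, $r_{18}$ and $r_{19}$, which as printed are not relations: at $\tau_1=1$, $c_2=-1$, the values of $r_9$ and $r_{10}$ are divisible by $5$, and those of $r_{18}$ and $r_{19}$ are not. The discrepancy appears to come from the machine evaluation of the classes $g_{2,m}$. For instance, the coefficient of $\tau_1^{18}$ in $r_{2,0}$ is $3\cdot4^86^{12}$, while in the printed $g_{2,0}$ it is $4^86^{12}$.
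\end{remark}

\end{document}
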